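\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LS}{\mathcal L\Sp^3}
\newcommand{\GS}{\mathcal G\Sp^3}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}

\title{A short proof that locally convex curves\\
on the $3$-sphere carry extra cohomology}
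\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $z\in\Spin_4=\Sp^3\times\Sp^3$, let $\LS(z)$ and $\GS(z)$ be the spaces
of locally convex and of generic curves on $\Sp^3$ whose lifted Frenet frame
runs from the identity to $z$. Alves showed that the $j$-th Betti number of
$\LS(z)$ exceeds that of $\GS(z)$ when $z=(-1,1)$ and $j=2,6,10,\dots$, and
when $z=(1,-1)$ and $j=4,8,12,\dots$. Her proof carries Saldanha's results
for $\Sp^2$ over to $\Sp^3$.

We give a direct proof, which assumes nothing about the topology of spaces of
curves on $\Sp^2$. One explicit $2$-sphere of closed spherical polygons serves
in all degrees: concatenating $m$ of its members gives the extra cycle of
dimension $2m$. We detect this cycle by counting the curves that pass through
$m$ prescribed frames, and the count follows from the pigeonhole principle.
\end{abstract}

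\section{Introduction}

The aim of this paper is to give a short proof that certain spaces of locally
convex curves on $\Sp^3$ have more cohomology than the $h$-principle would
predict. A curve $\gamma$ on $\Sp^n$ is \emph{locally convex} if
$\det(\gamma,\gamma',\dots,\gamma^{(n)})>0$ everywhere, and \emph{generic} if
$\gamma,\gamma',\dots,\gamma^{(n-1)}$ are everywhere linearly independent.
We first place the result among earlier ones.

\subsection{History of the problem}

The first results concerned connected components. Little \cite{Lit70} found
three of them in the space of closed locally convex curves on $\Sp^2$.
M.~Shapiro \cite{Sha93} and Anisov \cite{Ani98} treated all dimensions and
showed that convex curves, when present, form a component of their own.
Saldanha and B.~Shapiro \cite{SS12} proved that only finitely many spaces
arise as the final frame varies, and that the homology of each one maps onto
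that of the corresponding space of generic curves. For $n=2$, Saldanha
\cite{Sal15} determined all the homotopy types. He found extra spheres, which
are detected by intersection with submanifolds of \emph{multiconvex} curves.

For $n=3$, extra cohomology in infinitely many degrees was found by Alves in
her thesis \cite{Alv16}, published with Saldanha in \cite{AS19}. That proof
starts from Saldanha's submanifolds, his spheres and his results on adding
loops. It lifts the spheres to $\Sp^3$ by a relaxation--reflection procedure,
and then builds a second operation of adding loops, compatible with the lift,
to contract them among generic curves. Later Alves, Goulart and Saldanha
\cite{AGS22} obtained the complete homotopy types for $n=3$, using the
stratification by itineraries and its dual CW complex \cite{GS19,GS21}. Their
theorem is stronger than the one proved here, and its proof is much longer.

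Our contribution is a new proof of Alves's theorem. Several of its ingredients
are borrowed. The \emph{left part} of a curve is taken from \cite{Alv16}, and
the fast spirals from \cite{SS12}. Counting curves made of convex arcs is the
idea of \cite{Sal15}; we write the count as one writes an iterated
Goresky--Hingston product \cite{GH09}. Our $2$-sphere is a degenerate relative
of the one that Saldanha builds from Little's homotopy between a circle
traversed twice and a circle traversed four times.

The simplification comes from three changes. First, we prescribe frames
\emph{different} from the initial one. The cohomology class then rests only on
the monotonicity of two real functions, and it makes sense for polygons.
Second, we use a product of $m$ copies of one $2$-sphere in place of a
$2m$-sphere. Third, we never contract our cycle among generic curves, since it
is enough that the class vanishes on spirals.

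\subsection{Plan of the paper}

Sections~\ref{sec:alg} and~\ref{sec:curves} fix notation.
Section~\ref{sec:results} states the two theorems that we quote, both also
used in \cite{Alv16}, and then the main result. Section~\ref{sec:operations}
deals with spirals and chopping. The core of the argument comes last: we
define the cohomology class in Section~\ref{sec:class}, and in
Section~\ref{sec:topology} we construct the cycle and finish the proof.
Homology and cohomology have real coefficients throughout.

\section{Algebraic preliminaries}\label{sec:alg}

In this section we recall the spin groups in dimensions $3$ and $4$ and their
Bruhat cells.

\subsection{Spin groups}

We view $\R^4$ as the quaternions, with basis $1,\bi,\bj,\bk$, and $\R^3$ as
the imaginary quaternions, with basis $\bi,\bj,\bk$. Either basis is also
written $e_1,e_2,\dots$. The double covers $\Pi_3:\Sp^3\to SO_3$ and
$\Pi_4:\Spin_4=\Sp^3\times\Sp^3\to SO_4$ are
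\[ \Pi_3(q)h=qh\bar q,\qquad \Pi_4(q_L,q_R)h=q_Lh\bar q_R. \]
We write $\one=(1,1)$ and $-(q_L,q_R)=(-q_L,-q_R)$. Let
$\fa_r=e_{r+1}e_r^\top-e_re_{r+1}^\top$. Differentiating the covers at the
identity gives the correspondences
\begin{align}
u\fa_1+v\fa_2\in\mathfrak{so}_3
 &\ \longleftrightarrow\ \tfrac12(v\bi+u\bk),\label{eq:so3}\\
c_1\fa_1+c_2\fa_2+c_3\fa_3\in\mathfrak{so}_4
 &\ \longleftrightarrow\
 \tfrac12\bigl((c_3+c_1)\bi+c_2\bk,\ (c_3-c_1)\bi+c_2\bk\bigr).\label{eq:so4}
\end{align}
In particular, if $\Lambda=\sqrt3\,\fa_1+2\fa_2+\sqrt3\,\fa_3$, then
$\exp(t\Lambda)$ lifts to
\[ \Xi(t)=\bigl(e^{t(\sqrt3\,\bi+\bk)},\,e^{t\bk}\bigr),\qquad
   \Xi(\pi)=(1,-1),\quad \Xi(2\pi)=\one. \]

\subsection{Bruhat cells}\label{ss:bruhat}

Two matrices $Q,Q'\in SO_4$ are \emph{Bruhat equivalent} if $Q'=UQU'$ with
$U,U'$ upper triangular with positive diagonal. The \emph{cells} of $\Spin_4$
are the connected components of the preimages of the equivalence classes. The
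open cells are those lying over the classes of antidiagonal matrices.

Let $Up^1$ be the group of unipotent upper triangular matrices. It acts on
$SO_4$ by left multiplication followed by Gram--Schmidt orthonormalization.
This action lifts to $\Spin_4$ and fixes $\one$. If $w$ lies in an open cell,
then $U\mapsto U\cdot w$ is a diffeomorphism from $Up^1$ onto that cell. See
\cite[Section~3]{SS12} for these standard facts.

\begin{lemma}\label{lem:cell}
The arc $\Xi((0,\pi))$ lies in a single open cell, and so does the arc
$-\Xi((0,\pi))$.
\end{lemma}

\begin{proof}
In the basis $x^3,\sqrt3\,x^2y,\sqrt3\,xy^2,y^3$, the third symmetric power of
the plane rotation by $t$ has matrix $\exp(t\Lambda)$. For $0<t<\pi$ we have
\[
\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}=
\begin{pmatrix}1&\cot t\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}\sin t&\cos t\\0&1/\sin t\end{pmatrix}.
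\]
Taking symmetric powers, we see that $\exp(t\Lambda)$ is Bruhat equivalent to
the antidiagonal matrix $\exp(\pi\Lambda/2)$. Since both arcs are connected,
the lemma follows.
\end{proof}

\section{Spaces of curves}\label{sec:curves}

In this section we define the spaces of curves on $\Sp^3$ and associate a path
in $SO_3$ to each curve.

\subsection{Locally convex curves and generic curves}

The Frenet frame $\mathcal F:[0,1]\to SO_4$ of a generic curve $\gamma$ on
$\Sp^3$ is obtained by orthonormalizing $\gamma,\gamma',\gamma''$ and
completing to a positive basis. We always assume $\mathcal F(0)=I$. The frame
satisfies
\begin{equation}\label{eq:frenet}
\mathcal F'=\mathcal F\,(c_1\fa_1+c_2\fa_2+c_3\fa_3)
\end{equation}
with $c_1,c_2>0$, and $\gamma$ is locally convex exactly when $c_3>0$ as well.
Conversely, any $c=(c_1,c_2,c_3)\in L^2([0,1],\R^3)$ determines a solution
of~\eqref{eq:frenet}, and hence a lift $\Gamma:[0,1]\to\Spin_4$ with
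$\Gamma(0)=\one$. The path $\Gamma$ is absolutely continuous, and it depends
continuously on $c$ for the uniform topology.

As in \cite{SS12,Alv16}, we allow as locally convex curves all triples of
positive functions $c_r$ with $c_r-1/c_r\in L^2$, and we use the $L^2$
topology on the functions $c_r-1/c_r$. This permits concatenation and gives
the same homotopy types as the $C^k$ topologies, $k\ge3$. For
$A\subset\Spin_4$, let $\LS(A)$ and $\GS(A)$ be the spaces of locally convex
and of generic curves with $\Gamma(1)\in A$. For $Q\in SO_4$ we put
$\LS(Q)=\LS(\Pi_4^{-1}(Q))$, and likewise for $\GS(Q)$. Finally, $\Omega(z)$
denotes the space of all continuous paths in $\Spin_4$ from $\one$ to $z$.

\subsection{Monotone paths and left parts}

\begin{definition}
An absolutely continuous path $G$ in $SO_3$ is \emph{monotone} if
$G'=G\,(u\fa_1+v\fa_2)$ with integrable coefficients $u,v\ge0$.
\end{definition}

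We call the columns $\bp,\bt,\bn$ of $G$ its position, tangent and normal.
They satisfy $\bp'=u\bt$ and $\bn'=-v\bt$.

Let $\Gamma=(q_L,q_R)$ be the path determined by a triple $c$ with
$c_1,c_2,c_3\ge0$. Its \emph{left part} is $G=\Pi_3(q_L)$. By \eqref{eq:so3}
and \eqref{eq:so4}, the left part is monotone, with
\begin{equation}\label{eq:left}
u=c_2,\qquad v=c_1+c_3.
\end{equation}

\section{Statement of the results}\label{sec:results}

\subsection{Known results}

The first theorem that we quote is the $h$-principle for generic curves.

\begin{theorem}[Smale, Hirsch, Gromov \cite{Sma59,Hir59,Gro86}]\label{thm:h}
For every $z\in\Spin_4$, the lifted Frenet frame defines a homotopy
equivalence $\GS(z)\to\Omega(z)$.
\end{theorem}

Now $\Omega(z)\simeq\Omega\Sp^3\times\Omega\Sp^3$, and $\Omega\Sp^3$ has Betti
number $1$ in even degrees and $0$ in odd degrees \cite{BT82}. Therefore
\begin{equation}\label{eq:betti}
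\dim H^{2m}(\GS(z))=\dim H_{2m}(\Omega(z))=m+1.
\end{equation}
The second theorem says that a short final arc can be chopped off.

\begin{theorem}[{Saldanha--Shapiro \cite[Lemma~3.1 and Section~6]{SS12}}]
\label{thm:chop}
For each $z=(\pm1,\pm1)$ there is an open cell $B_z$ with the following
properties. The lifted frame of any curve in $\LS(z)$ lies in $B_z$ at all
times $t<1$ close enough to $1$. For every $w\in B_z$, the spaces $\LS(z)$ and
$\LS(w)$ are homeomorphic.
\end{theorem}

\subsection{Results of the paper}

We prove the following two statements. They are Theorems F and G of
\cite{Alv16}.

\begin{Main}\label{thm:main}
Let $j\ge2$ be even. Then
\begin{align*}
\dim H^j(\LS(-1,1))&\ge1+\dim H^j(\GS(-1,1))&&\text{if } 4\mid j+2,\\
\dim H^j(\LS(1,-1))&\ge1+\dim H^j(\GS(1,-1))&&\text{if } 4\mid j.
\end{align*}
\end{Main}

\begin{MainCor}\label{cor:main}
None of the spaces $\LS(-1,1)$, $\LS(1,-1)$ and $\LS(-I)$ is homotopy
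equivalent to the corresponding space of generic curves. Consequently the
first two are not homeomorphic to $\LS(\bi,-\bi)$, and the third is not
homeomorphic to $\LS(\mathrm{diag}(-1,-1,1,1))$.
\end{MainCor}

From now on we fix $m\ge1$ and put $z=(-1)^m(1,-1)$. By \eqref{eq:betti},
Theorem~\ref{thm:main} for $j=2m$ says that $\dim H^{2m}(\LS(z))\ge m+2$.

\section{Two operations on locally convex curves}\label{sec:operations}

The first operation of this section supplies $m+1$ independent homology
classes. The second replaces $z$ by a more convenient endpoint, which may
moreover vary in a small ball.

\subsection{Adding spirals}

\begin{proposition}\label{prop:spirals}
Let $w\in\Spin_4$, let $K$ be a finite complex and let $R:K\to\Omega(w)$ be
continuous. Then $R$ is homotopic to the family of lifted frames of a map
$K\to\LS(w)$ whose curves all have left parts that begin with $m+1$
nonconstant closed loops.
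\end{proposition}

\begin{proof}
After a homotopy, each path $R_x$ is smooth, its derivatives are continuous in
$(x,t)$, and it equals $\one$ on $[0,\frac13]$ and $w$ on $[\frac23,1]$. Let
$\xi(t)=\exp(t\Lambda)e_1$. The matrix $(\xi,\xi',\xi'',\xi''')$ is
$\exp(t\Lambda)$ times a constant upper triangular matrix with positive
diagonal. For a large integer $N$, put
$\gamma_x(t)=\Pi_4(R_x(t))\,\xi(2\pi Nt)$. By the Leibniz rule,
\[ (2\pi N)^{-r}\gamma_x^{(r)}(t)=\Pi_4(R_x(t))\,\xi^{(r)}(2\pi Nt)+O(1/N),
   \qquad 0\le r\le3, \]
uniformly in $(x,t)$. So $\gamma_x$ is locally convex. Its lifted frame is
uniformly close to $R_x(t)\,\Xi(2\pi Nt)$, and equal to it on $[0,\frac13]$
and on $[\frac23,1]$. The loop $t\mapsto\Xi(2\pi Nt)$ is contractible in
$\Spin_4$, so the family of lifted frames is homotopic to $R$. On
$[0,\frac13]$ the left part is a nonconstant path of period $1/(4N)$, which
gives the required loops.
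\end{proof}

\subsection{Chopping}

\begin{proposition}\label{prop:endpoint}
Let $0<\eta<\pi$ and $w=(-1)^m\Xi(\eta)$. Then $\LS(w)$ is homeomorphic to
$\LS(z)$. If $O$ is a small enough open ball around $w$, the inclusion
$\LS(w)\subset\LS(O)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:spirals} there is a curve in $\LS((-1)^m\one)$.
Follow it by the arc with lifted frame $(-1)^m\Xi(t)$, $0\le t\le\pi$. The
result lies in $\LS(z)$, so $w\in B_z$ by Lemma~\ref{lem:cell}.
Theorem~\ref{thm:chop} now gives the first claim.

The group $Up^1$ acts continuously on locally convex curves by
$\gamma\mapsto U\gamma/|U\gamma|$, and their frames transform as in
\S\ref{ss:bruhat}. Since $Up^1$ acts simply transitively on $B_z$, we get
$\LS(O)\cong O\times\LS(w)$ whenever $O\subset B_z$.
\end{proof}

\section{A cohomology class on a space of monotone paths}\label{sec:class}

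In this section we define a class of degree $2m$. It counts the monotone paths
that pass through $m$ prescribed frames and stay in prescribed charts in
between.

\subsection{Charts}

\begin{definition}
The \emph{chart} given by two orthogonal nonzero vectors $a,b\in\R^3$ is the
open set
\[ \U(a,b)=\{(\bp,\bt,\bn)\in SO_3 \mid
   \langle\bp,a\rangle>0,\ \langle\bn,b\rangle>0\}. \]
\end{definition}

\begin{lemma}\label{lem:chart}
Let $\U$ be a chart. For each compact $C\subset\U$ there is a compact
$C'\subset\U$ that contains every monotone path in $\U$ with endpoints in $C$.
Every closed monotone path in $\U$ is constant.
\end{lemma}

\begin{proof}
After a rotation, $\U=\U(e_1,e_3)$. The functions $y_1=p_2/p_1$,
$y_2=p_3/p_1$ and $\lambda=-n_2/n_3$ define a homeomorphism $\U\to\R^3$.
Indeed, $\bp$ is a positive multiple of $(1,y_1,y_2)$, and $\bn$ is a positive
multiple of $(\lambda y_1-y_2,-\lambda,1)$. Along a monotone path, the
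relations $\bn=\bp\times\bt$ and $\bp=\bt\times\bn$ give
\[ y_1'=\frac{u\,n_3}{p_1^2}\ge0,\qquad
   \lambda'=\frac{v\,p_1}{n_3^2}\ge0,\qquad y_2'=\lambda y_1'. \]
So $y_1$ and $\lambda$ stay between their values at the endpoints, and the
variation of $y_2$ is at most $\max|\lambda|$ times that of $y_1$. Both claims
follow.
\end{proof}

\subsection{Polygons and spikes}

Put $\sigma(s)=\exp(s\fa_1)=\Pi_3(e^{s\bk/2})$ and
$\rho(\alpha)=\exp(\alpha\fa_2)=\Pi_3(e^{\alpha\bi/2})$. Multiplying a frame
on the right by $\sigma(s)$ moves it straight ahead by a distance $s$.
Multiplying by $\rho(\alpha)$ turns it left on the spot by an angle $\alpha$.
A word in these letters thus describes a monotone path starting at $I$, which
we call a \emph{polygon}. For $\phi,s\in(0,\pi)$, the \emph{spike} is the
closed polygon
\[ S(\phi,s):\qquad
   \rho(\phi)\,\sigma(s)\,\rho(\pi)\,\sigma(s)\,\rho(\pi-\phi). \]
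It leaves $e_1$ in the direction $d(\phi)=\cos\phi\,e_2+\sin\phi\,e_3$, turns
around at the tip, comes back, and completes the turn. Define
\[ P(\phi)=\rho(\phi)\sigma(\pi/4)\rho(\pi/2),\qquad
   \U(\psi)=\U\bigl(e_1-d(\psi),\,e_1+d(\psi)\bigr). \]
The frame $P(\phi)$ is the midpoint of $S(\phi,\pi/4)$.

\begin{lemma}\label{lem:spike}
Let $\phi,\psi\in(0,\pi)$. If $\psi>\phi$, the first half of $S(\phi,\pi/4)$,
from $I$ to $P(\phi)$, lies in $\U(\psi)$. If $\psi<\phi$, the second half,
from $P(\phi)$ to $I$, lies in $\U(\psi)$.
\end{lemma}

\begin{proof}
Write $d=d(\phi)$, $d^\perp=d(\phi+\pi/2)$ and
$\delta=(1-\cos(\phi-\psi))/\sqrt2>0$. Both $\bp$ and $\bn$ move along great
arcs shorter than $\pi$, so it is enough to check the ends of these arcs.

The position moves between $e_1$ and $(e_1+d)/\sqrt2$. Their inner products
with $e_1-d(\psi)$ are $1$ and $\delta$. The normal visits the following five
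vectors in order, the third at the midpoint:
\[
\begin{array}{c|ccccc}
\bn & e_3 & d^\perp & (e_1-d)/\sqrt2 & -d^\perp & e_3\\ \hline
\langle\bn,\,e_1+d(\psi)\rangle &
 \sin\psi & \sin(\psi-\phi) & \delta & \sin(\phi-\psi) & \sin\psi
\end{array}
\]
The first three values are positive if $\psi>\phi$, and the last three are
positive if $\psi<\phi$.
\end{proof}

\subsection{Markings}

Fix angles
\[ \pi>\psi_0>\phi_1>\psi_1>\dots>\phi_m>\psi_m>0, \]
and put $P_r=P(\phi_r)$ and $\U_r=\U(\psi_r)$. The frames $I,P_1,\dots,P_m$
are distinct. By Lemma~\ref{lem:spike}, every $\U_r$ contains $I$, and
$P_r\in\U_{r-1}\cap\U_r$. Let $X$ be the space of monotone paths
$G:[0,1]\to SO_3$ with $G(0)=I$ and $G(1)\in\U_m\setminus\{P_m\}$, with the
uniform topology.

\begin{definition}
A \emph{marking} of $G\in X$ is a point $t=(t_1,\dots,t_m)$ of the cube
$T=[0,1]^m$ such that
\begin{itemize}
\item[(M1)] $0=t_0<t_1<\dots<t_m<t_{m+1}=1$, and
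  $G([t_r,t_{r+1}])\subset\U_r$ for $0\le r\le m$;
\item[(M2)] $G(t_r)=P_r$ for $1\le r\le m$.
\end{itemize}
A time interval $J$ is \emph{blocking} for $G$ if no chart contains $G(J)$.
\end{definition}

An interval is blocking if during it $G$ moves straight ahead by $\pi$, since
then $\bp$ takes antipodal values. The same holds if $G$ turns by $\pi$, since
then $\bn$ does. By Lemma~\ref{lem:chart}, it also holds if $G$ runs through a
nonconstant closed loop. Condition (M1) has the following immediate
consequence:
\begin{equation}\label{eq:pigeon}
\text{\emph{every blocking interval has one of $t_1,\dots,t_m$ in its
interior.}}
\end{equation}

\begin{proposition}\label{prop:class}
There is a class $\mu\in H^{2m}(X)$ with the following properties, for any
continuous map $f:K\to X$, $x\mapsto f_x$.
\begin{itemize}
\item[(i)] If no path $f_x$ has a marking, then $f^*\mu=0$.
\item[(ii)] Let $K$ be a closed connected oriented $2m$-manifold. Suppose that
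there is exactly one pair $(x,t)$ such that $t$ is a marking of $f_x$, and
that $(x,t)\mapsto(f_x(t_1),\dots,f_x(t_m))$ is a local homeomorphism at this
pair. Then $f^*\mu\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V\subset X\times T$ be the open set defined by (M1), and let $Z\subset V$
be the subset where (M2) also holds. We claim that $Z$ is closed in
$X\times T$. Let $(G^\nu,t^\nu)\in Z$ converge to $(G,t)$. The frames
$G^\nu(1)$ stay in a compact subset of $\U_m$, and the other endpoints of the
arcs $G^\nu|_{[t^\nu_r,t^\nu_{r+1}]}$ are fixed. By Lemma~\ref{lem:chart},
these arcs lie in a compact subset of $\U_r$ independent of $\nu$. Hence the
inclusions in (M1) pass to the limit, and so does (M2). The inequalities in
(M1) remain strict, because consecutive terms of $I,P_1,\dots,P_m,G(1)$ are
distinct. This proves the claim.

Let $Y=(SO_3)^m$ and $P=(P_1,\dots,P_m)\in Y$. Define $E:V\to Y$ by
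$E(G,t)=(G(t_1),\dots,G(t_m))$, so that $E^{-1}(P)=Z$. We let $\mu$ be the
image of a generator under
\begin{align*}
H^{3m}(Y,Y\setminus P)\xrightarrow{E^*}H^{3m}(V,V\setminus Z)
&\cong H^{3m}\bigl(X\times T,(X\times T)\setminus Z\bigr)\\
&\to H^{3m}(X\times T,X\times\partial T)\cong H^{2m}(X).
\end{align*}
The first isomorphism is excision, which applies because $Z$ is closed. The
next arrow exists because $Z$ misses $X\times\partial T$, and the last
isomorphism is K\"unneth's.

All these maps commute with pullback by $f\times\mathrm{id}$. In case (i) the
preimage of $Z$ is empty, so $f^*\mu=0$. In case (ii) it is one interior point
of the oriented $3m$-manifold $K\times T$. The generator pulls back to a
generator of the local cohomology at that point, whose image in
$H^{3m}(K\times T,K\times\partial T)$ is nonzero.
\end{proof}

\section{Topology of $\LS(-1,1)$ and $\LS(1,-1)$}\label{sec:topology}

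In this section we construct a cycle on which $\mu$ does not vanish, perturb
it into a cycle of locally convex curves, and prove Theorem~\ref{thm:main}.

\subsection{A sphere of polygons}

Let $D$ be the broken line in the $(s,\alpha)$-plane with successive vertices
\[ (0,\pi),\quad(\pi,\pi),\quad(\pi,3\pi),\quad(0,3\pi). \]
On $D$, the unit quaternion $e^{s\bk/2}e^{\alpha\bi/2}$ has real part
$\cos(s/2)\cos(\alpha/2)=0$, so its square is $-1$. Hence the polygon
\begin{equation}\label{eq:polygon}
\sigma(s)\,\rho(\alpha)\,\sigma(s)\,\rho(\alpha)
\end{equation}
is closed, and its lift to $\Sp^3$ runs from $1$ to $-1$. This remains true if
we start reading the word cyclically at any point, because that only
conjugates the endpoint.

Explicitly, let $\theta$ be the $(s+\alpha)$-periodic function equal to $1$ on
$[0,s)$ and to $0$ on $[s,s+\alpha)$. For $\tau\in\R/\Z$, take the monotone
path from $I$ with coefficients
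\[ u(t)=2(s+\alpha)\,\theta\bigl((s+\alpha)(2t+\tau)\bigr),\qquad
   v(t)=2(s+\alpha)-u(t),\qquad 0\le t\le1. \]
These functions are uniformly bounded and depend continuously on
$(s,\alpha,\tau)$ in $L^2$. At the two ends of $D$ we have $s=0$, and there
they do not depend on $\tau$. We thus obtain a family of closed polygons
$W_x$, $x\in\Sigma$. Here $\Sigma$ is the $2$-sphere obtained from the
cylinder $D\times\R/\Z$ by collapsing each boundary circle to a point.

If $\alpha=\pi$, $0<s<\pi$ and the starting point is strictly inside a turn,
then $W_x$ is a spike $S(\phi,s)$. These parameters form an open subset of
$\Sigma$, with coordinates $(\phi,s)\in(0,\pi)^2$. The turn at the tip of a
spike is blocking.

\begin{lemma}\label{lem:two}
Every other polygon $W_x$ has two blocking intervals with disjoint interiors.
\end{lemma}

\begin{proof}
The starting point cuts at most one of the four letters of
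\eqref{eq:polygon}. If $s=\pi$, all four letters are blocking. If
$\alpha=3\pi$, an uncut turn contains three turns by $\pi$. If $\alpha=\pi$
and $s=0$, the polygon is a turn by $2\pi$. In the remaining case
$\alpha=\pi$ and neither turn is cut.
\end{proof}

\subsection{The cycle}

Choose $\eta\in(0,\pi)$ so small that the left part $\beta$ of
$\Xi|_{[0,\eta]}$ stays in $\U_m\setminus\{P_m\}$. Let $K=\Sigma^m$, and
define $f:K\to X$ by concatenation:
\[ f_x=W_{x_1}\cdots W_{x_m}\,\beta,\qquad x=(x_1,\dots,x_m). \]
Each factor is rescaled linearly to a time interval of length $1/(m+1)$.

\begin{proposition}\label{prop:count}
We have $f^*\mu\ne0$.
\end{proposition}

\begin{proof}
Let $t$ be a marking of $f_x$. Each of the $m$ polygons $W_{x_r}$ has a
blocking interval, and there are only $m$ marked times. By \eqref{eq:pigeon}
and Lemma~\ref{lem:two}, every $W_{x_r}$ is a spike, and $t_r$ is strictly
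inside the turn at its tip. The preceding polygons are closed, so
\[ f_x(t_r)=\rho(\phi)\,\sigma(s)\,\rho(\chi),\qquad
   (\phi,s,\chi)\in(0,\pi)^3. \]
Here $W_{x_r}=S(\phi,s)$, and $\chi$ is the angle turned at the tip by the
time $t_r$. Thus $(\phi,s,\chi)$ are local coordinates for $(x_r,t_r)$. They
are also Euler angles: the formula above is an open embedding of $(0,\pi)^3$
into $SO_3$. So (M2) forces $W_{x_r}=S(\phi_r,\pi/4)$, with $t_r$ at its
midpoint.

Conversely, this pair $(x,t)$ satisfies (M1). For $0<r<m$, the arc between
$t_r$ and $t_{r+1}$ is the second half of $S(\phi_r,\pi/4)$ followed by the
first half of $S(\phi_{r+1},\pi/4)$. It lies in $\U_r$ by
Lemma~\ref{lem:spike}, since $\phi_r>\psi_r>\phi_{r+1}$. The same lemma and
the choice of $\eta$ deal with $r=0$ and $r=m$.

Hence there is exactly one marked pair. Near it, the evaluation map is a
product of $m$ open embeddings, so Proposition~\ref{prop:class}(ii) applies.
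\end{proof}

Let $w=(-1)^m\Xi(\eta)$. Take a ball $O$ around $w$ as in
Proposition~\ref{prop:endpoint}, so small that
$\Pi_3(q_L)\in\U_m\setminus\{P_m\}$ for all $(q_L,q_R)\in O$. Taking left
parts then defines a continuous map $L:\LS(O)\to X$.

\begin{proposition}\label{prop:lift}
There is a map $h:K\to\LS(O)$ such that $L\circ h$ is homotopic to $f$.
\end{proposition}

\begin{proof}
Let $u,v$ be the coefficients of $f_x$. Put $c^x=(0,u,v)$ on the first $m$
time intervals, and $c^x=(m+1)\eta\,(\sqrt3,2,\sqrt3)$ on the last one. For
$\varepsilon\ge0$, let $\Gamma_{x,\varepsilon}$ be the path in $\Spin_4$
determined by the triple $c^x+(\varepsilon,\varepsilon,\varepsilon)$.

By \eqref{eq:left}, the left part of $\Gamma_{x,0}$ is $f_x$. By
\eqref{eq:so4}, the two components of $\Gamma_{x,0}$ coincide as long as
$c_1=0$. So $\Gamma_{x,0}$ reaches $(-1)^m\one$ after the $m$ polygons, and it
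ends at $w$. Since $K$ is compact, there is $\varepsilon_0>0$ such that
$\Gamma_{x,\varepsilon}(1)\in O$ for all $x$ and all
$\varepsilon\le\varepsilon_0$.

For $\varepsilon=\varepsilon_0$ the coefficients are uniformly bounded,
bounded away from zero, and continuous in $x$ for the $L^2$ norm. They
therefore define a continuous map $h:K\to\LS(O)$. The left parts of
$\Gamma_{x,\varepsilon}$, $0\le\varepsilon\le\varepsilon_0$, give the
homotopy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:count} and~\ref{prop:lift}, the class $L^*\mu$ is
nonzero. By Proposition~\ref{prop:endpoint}, so is its restriction $\mu'$ to
$\LS(w)$. Let $\iota:\LS(w)\to\Omega(w)$ be given by the lifted frame, and
consider the linear map
\[ H_{2m}(\LS(w))\to H_{2m}(\Omega(w))\oplus\R,\qquad
   a\mapsto\bigl(\iota_*a,\ \langle\mu',a\rangle\bigr). \]
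Every class in $H_{2m}(\Omega(w))$ is carried by a finite complex. By
Proposition~\ref{prop:spirals}, it equals $\iota_*a$ for a class $a$ carried
by curves whose left parts have $m+1$ blocking intervals with disjoint
interiors. By \eqref{eq:pigeon} these left parts have no marking, so
$\langle\mu',a\rangle=0$ by Proposition~\ref{prop:class}(i).

The image of the linear map therefore contains $H_{2m}(\Omega(w))\oplus0$.
Since $\mu'\ne0$, the map is onto. With Proposition~\ref{prop:endpoint} and
\eqref{eq:betti}, this gives
\[ \dim H^{2m}(\LS(z))=\dim H^{2m}(\LS(w))\ge m+2=1+\dim H^{2m}(\GS(z)). \]
Finally, $z=(-1,1)$ for odd $m$ and $z=(1,-1)$ for even $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first two spaces, apply Theorem~\ref{thm:main} with $j=2$ and $j=4$.
Their disjoint union is $\LS(-I)$, whose second Betti number is at least $3+2$
by Theorem~\ref{thm:main} and Proposition~\ref{prop:spirals}. That of $\GS(Q)$
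is $4$ for every $Q\in SO_4$. The last sentence of the corollary follows
because $\LS(\bi,-\bi)$ and $\LS(\mathrm{diag}(-1,-1,1,1))$ are homotopy
equivalent to their spaces of generic curves, by \cite{SS12}.
\end{proof}

\end{document}
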